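# Double-Threshold Graphs: Forbidden Subgraphs, Certifying Recognition, and Hardness Beyond Two Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *double-threshold graph*, the vertices carry real weights, and the edges are the pairs whose weight sum lies between two thresholds. Kobayashi, Okamoto, Otachi, and Uno [Algorithmica 2022] recognized these graphs in linear time and asked for their minimal forbidden induced subgraphs. We show that these are the cycles of length at least five and 18 graphs with at most seven vertices. The proof gives a certifying linear-time algorithm, which returns either weights or a minimal forbidden induced subgraph. We also prove that recognizing $k$-threshold graphs is NP-complete for every fixed $k\ge3$. This determines the complexity of recognition for every number of thresholds.

## 1 Introduction

Give each vertex a real weight, and cut the real line at $k$ points, called thresholds. Joining two vertices whenever their weight sum reaches an odd number of thresholds produces a *$k$-threshold graph*. The case $k=1$ gives the classical threshold graphs, and $k=2$ gives the *double-threshold graphs*.

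Kobayashi, Okamoto, Otachi, and Uno [9] showed that $O(n+m)$ time suffices to decide whether a graph with $n$ vertices and $m$ edges is a double-threshold graph. This running time is optimal. We strengthen the conclusion of their theorem and determine how far it extends.

- We find all minimal forbidden induced subgraphs of the class (Theorem 3.1), solving the problem posed at the end of [9].
- In $O(n+m)$ time, we compute either a representation or one of these subgraphs (Theorem 4.1).
- For every fixed $k\ge3$, we show that recognizing $k$-threshold graphs is NP-complete (Theorem 5.1).

**Multithreshold graphs.** The $k$-threshold graphs are due to Jamison and Sprague [7]. The least $k$ that works for a graph $G$ is its *threshold number* $\Theta(G)$. For $k\le2$ the values of the thresholds do not matter, whereas Puleo [12] showed that the thresholds $-1,1,t$ give infinitely many classes as $t$ varies. To our knowledge, the complexity of recognition was open for every $k\ge3$.

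**Pairwise compatibility graphs.** Double-threshold graphs are also known as star pairwise compatibility graphs, or star-PCGs. Under this name, Xiao and Nagamochi [13] gave the first polynomial-time algorithm for them. More generally, the star-$k$-PCGs are the $2k$-threshold graphs [11], so our result makes their recognition NP-complete for every $k\ge2$. Dupré la Tour, Lafond, and Ndiaye [3] proved NP-completeness for general pairwise compatibility graphs, where the underlying tree is unrestricted.

**Characterizations of double-threshold graphs.** Earlier characterizations use vertex orderings [13], an auxiliary bipartite graph built from a special maximum clique [9], and, in recent work of Zhu and Tian [14], the breadth-first layers of a suitable root. Some obstructions were already known. The bipartite ones follow from [5, 8], and Monti and Sinaimeri [11] determined those with five vertices. Our contribution is the complete list. We borrow the special clique from [9]. Building weights from layers with nested neighborhoods follows ideas in [1, 8, 14].

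**Organization of the paper.** Section 2 collects notation and known results. Section 3 proves the characterization, and Section 4 makes it algorithmic. Section 5 treats three or more thresholds.

## 2 Preliminaries

Graphs are finite and simple, and "contains" always refers to induced subgraphs. A *hole* is an induced cycle of length at least five. Two sets are *nested* if one includes the other. Two vertex sets are *complete* to each other if all edges between them are present.

### 2.1 Multithreshold graphs

Given weights $w$ and thresholds $\theta_1<\dots<\theta_k$, the *zone* of a pair $uv$ is the number of indices $i$ with $\theta_i\le w(u)+w(v)$. The weights and thresholds *represent* $G$ if the edges of $G$ are exactly the pairs of distinct vertices with odd zone. By lowering the thresholds slightly, we may assume that no sum equals a threshold. Adding a very large threshold shows that every $k$-threshold graph is a $(k+1)$-threshold graph.

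### 2.2 Double-threshold graphs

After an affine change of weights, a double-threshold representation takes the form
$$uv\in E\iff |w(u)+w(v)|\le1 .$$
We use this form in Sections 2–4.

A clique is *better* than another if it is larger, or if it has the same size and a smaller degree sum. Following [9], a best clique is called an *efficient maximum clique*.

**Lemma 2.1** ([9, Lemma 3.6]). *If $M$ is an efficient maximum clique of a non-bipartite double-threshold graph, then some representation satisfies $M=\{v : |w(v)|\le 1/2\}$.*

**Lemma 2.2** ([8]). *Double-threshold graphs are permutation graphs, and so have no holes. A bipartite graph is a double-threshold graph if and only if it is a permutation graph.*

The graphs $F_1,\dots,F_{18}$ are defined in Table 1.

| Graph | Edges | Graph | Edges |
|---|---|---|---|
| $F_1$ (bull) | △, 14, 25 | $F_{10}$ | △, 14, 24, 35, 46 |
| $F_2$ (gem) | △, 14, 15, 24, 45 | $F_{11}$ | △, 14, 15, 16, 24, 35, 45 |
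| $F_3$ (butterfly) | △, 14, 15, 45 | $F_{12}$ | △, 14, 16, 25, 26, 45 |
| $F_4$ ($2K_3$) | △, 45, 46, 56 | $F_{13}$ | △, 14, 25, 45, 46, 57 |
| $F_5$ | $F_4$ and 14 | $F_{14}$ | $F_{13}$ and 34 |
| $F_6$ | $F_4$ and 14, 25 | $F_{15}$ | △, 14, 15, 46, 57 |
| $F_7$ (prism) | $F_4$ and 14, 25, 36 | $F_{16}$ (bipartite claw) | 12, 23, 14, 45, 16, 67 |
| $F_8$ (octahedron) | $F_4$ and 15, 16, 24, 26, 34, 35 | $F_{17}$ (bipartite net) | 12, 23, 34, 14, 15, 26, 37 |
| $F_9$ | △, 14, 24, 34, 15, 25, 36, 46 | $F_{18}$ (bipartite tent) | 12, 23, 45, 56, 14, 25, 36, 27 |

*Table 1. The vertices are $1,2,\dots$, and △ stands for the edges 12, 13, 23.*

**Lemma 2.3** ([5, 6, 10]). *A bipartite graph is a permutation graph if and only if it contains no hole and none of $F_{16},F_{17},F_{18}$. In linear time, one can find either one of these subgraphs or rationals $l_v$ of $O(\log n)$ bits such that vertices $x,y$ on opposite sides are adjacent exactly when $|l_x-l_y|\le1$.*

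Here the algorithm of [6] returns a forbidden subgraph or a proper interval model, and that of [10] converts the model to unit length.

The next observation is the constructive part of the component criterion of [13].

**Observation 2.4.** *Adding bipartite permutation graphs as new components to a double-threshold graph gives a double-threshold graph.*

*Proof.* On the two sides of the $c$th new component, set $w(x)=cs+l_x$ and $w(y)=-cs-l_y$, where $s$ is sufficiently large. ∎

## 3 Forbidden subgraph characterization

Let $\mathcal F$ consist of $F_1,\dots,F_{18}$ and the cycles of length at least five.

**Theorem 3.1.** *A graph is a double-threshold graph if and only if it contains no member of $\mathcal F$. Every member of $\mathcal F$ is a minimal forbidden induced subgraph.*

The proof has three steps.

1. The members of $\mathcal F$ have no representation (Lemma 3.2).
2. A certain vertex partition, called a ladder, yields a representation (Lemma 3.3).
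3. If no member of $\mathcal F$ is present, the distance layers around a suitable clique yield a ladder (Lemma 3.4).

For a clique $M$, let $L_j$ be the set of vertices at distance $j$ from $M$. For $v\in L_j$ with $j\ge1$, let $D(v)=N(v)\cap L_{j-1}$.

**Lemma 3.2.** *No member of $\mathcal F$ is a double-threshold graph.*

*Proof.* Lemmas 2.2 and 2.3 cover the cycles and $F_{16},F_{17},F_{18}$. For the others, we show that an efficient maximum clique $M$ of a non-bipartite double-threshold graph $G$ has four properties.

- (a) $G-M$ is bipartite.
- (b) Vertices $u,v\in L_1$ are adjacent exactly when $D(u)$ and $D(v)$ are not nested.
- (c) $G[L_1]$ contains no $K_2\cup K_1$.
- (d) If $u,v\in L_2$ are nonadjacent, then $D(u)$ and $D(v)$ are nested.

Take $w$ from Lemma 2.1 and put $r=|w|$. Outside $M$ we have $r>1/2$. Two vertices outside $M$ are therefore adjacent exactly when their weights have opposite signs and their $r$-values differ by at most 1. This gives (a).

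Order $M$ by weight. A vertex $u\notin M$ of positive weight is adjacent to the vertices $a\in M$ with $w(a)\le1-w(u)$, and the negative case is symmetric. So for $u\in L_1$ we have $r(u)\le3/2$, and $D(u)$ is a nonempty proper initial or final segment of $M$, according to the sign of $u$. Hence two vertices of $L_1$ are adjacent exactly when their signs differ, and (b) and (c) follow. We also see that $r(p)<r(v)$ whenever $p\in L_1$ and $v\in L_2$ have the same sign.

For (d), suppose $p\in D(u)\setminus D(v)$ and $q\in D(v)\setminus D(u)$. If $u$ and $v$ have opposite signs, then $r(u)\le r(p)+1<r(v)+1$. Symmetrically $r(v)<r(u)+1$, so $u$ and $v$ are adjacent. If they have the same sign, then $pv\notin E$ and $r(p)<r(v)+1$ give $r(v)>r(p)+1\ge r(u)$. Symmetrically $r(u)>r(v)$, which is impossible.

In Table 1, the set $\{1,2,3,4\}$ is an efficient maximum clique of $F_9$, and $\{1,2,3\}$ is one of every other $F_i$ with $i\le15$. Property (a) fails for $F_4,\dots,F_8$, and (b) fails for $F_1,F_2,F_3,F_9,F_{10}$. Property (c) fails for $F_{11},F_{12}$, and (d) fails for $F_{13},F_{14},F_{15}$. ∎

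Let $(Z_i)_{i\in\mathbb Z}$ be a partition of the vertex set, with empty parts allowed. For $v\in Z_i$, write $N^\pm(v)=N(v)\cap Z_{i\pm1}$. The partition is a *ladder* if the following hold.

- (Z1) $Z_0$ is a clique, and $Z_i$ is complete to $Z_{-i}$ for $i\ne0$.
- (Z2) Every other edge joins $Z_i$ to $Z_{i+1}$ for some $i$.
- (Z3) Each $Z_i$ has an ordering along which $N^+$ is nondecreasing and $N^-$ is nonincreasing under inclusion.

**Lemma 3.3.** *A graph with a ladder is a double-threshold graph. Its weights can be computed from the ordered parts in linear time.*

*Proof.* We build a list of all vertices, starting with the lowest nonempty part in its given order. Suppose that $Z_i$ appears in the list in its given order. The neighbors in $Z_i$ of a vertex $v\in Z_{i+1}$ form a final segment of $Z_i$. Process $Z_{i+1}$ in order, and insert each $v$ immediately before its first neighbor in $Z_i$, or at the end of the list if it has none. Since $N^-$ is nonincreasing, $Z_{i+1}$ also appears in its given order.

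Let $\pi(v)$ be the final position of $v$, and set
$$w(v)=(-1)^i\Bigl(i+\frac{\pi(v)}{2n}\Bigr)\qquad(v\in Z_i).$$
Take distinct $u\in Z_i$ and $v\in Z_j$ with $i\le j$. If $j-i$ is even, then $|w(u)+w(v)|\le1$ exactly when $i+j=0$. If $j-i$ is odd, the inequality holds exactly when $j=i+1$ and $\pi(v)<\pi(u)$. In both cases it is equivalent to $uv\in E$. ∎

Call a clique $M$ *locally efficient* if $|M|\ge3$ and no better clique $M'$ satisfies $|M\setminus M'|\le1$.

**Lemma 3.4.** *Let $G$ be a connected graph containing no member of $\mathcal F$, and let $M$ be a locally efficient clique. Then $G$ has a ladder with $Z_0=M$.*

*Proof.* Since $M$ is maximal, $D(v)$ is a nonempty proper subset of $M$ for each $v\in L_1$.

**Claim 3.5.** Vertices $u,v\in L_1$ are adjacent exactly when $D(u)$ and $D(v)$ are not nested. If they are adjacent, then $D(u)\cap D(v)=\emptyset$ or $D(u)\cup D(v)=M$.

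*Proof.* Suppose that $uv\in E$ and $D(u)\subseteq D(v)$. Take $a\in D(u)$ and $b\in M\setminus D(v)$. The set $(M\setminus\{b\})\cup\{u,v\}$ is not a clique, so $u$ has a non-neighbor $c\in M\setminus\{b\}$. Then $\{a,b,c,u,v\}$ induces a gem or a butterfly.

Now let $a\in D(u)\setminus D(v)$ and $b\in D(v)\setminus D(u)$. If $uv\in E$, then a common neighbor $c\in M$ and a common non-neighbor $d\in M$ would give a gem on $\{a,c,d,u,v\}$. This proves the second statement.

It remains to exclude $uv\notin E$. In that case, a vertex of $M$ adjacent to both or neither of $u,v$ would form a gem or a bull with $a,b,u,v$. So $D(u)$ and $D(v)$ partition $M$. If both have at least two elements, we obtain $F_9$. We may thus assume that $D(v)=\{b\}$ and $D(u)=K:=M\setminus\{b\}$.

The clique $K\cup\{u\}$ is not better than $M$, so $\deg u\ge\deg b$. Since $v\in N(b)\setminus N(u)$, there is a vertex $z\in N(u)\setminus N(b)$, and $z\notin M\cup\{v\}$. The set $K\cup\{u,z\}$ is not a clique, so $z$ has a non-neighbor $c\in K$. Take $d\in K\setminus\{c\}$. If $zd\in E$, then $\{b,c,d,u,z\}$ induces a gem. Otherwise, $\{z,u,c,b,v\}$ induces $C_5$ if $zv\in E$, and $\{b,c,d,u,v,z\}$ induces $F_{10}$ if $zv\notin E$. ◇

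**Claim 3.6.** $L_1$ splits into two possibly empty independent sets that are complete to each other.

*Proof.* It suffices to exclude triangles and $K_2\cup K_1$ from $G[L_1]$.

Let $u,v,x$ be a triangle. By Claim 3.5, any two of their $D$-sets are disjoint or cover $M$. If $D(u)\cap D(v)=\emptyset$ and $D(u)\cup D(x)=M$, then $D(v)\subseteq D(x)$, contrary to that claim. So the three sets are pairwise disjoint, or their complements in $M$ are. Choosing one vertex from each of the three disjoint sets extends the triangle to $F_7$ or $F_8$.

Now let $uv$ be an edge, and let $x$ be adjacent to neither end. Take $a\in D(u)\setminus D(v)$ and $b\in D(v)\setminus D(u)$. By Claim 3.5, either $D(x)\subseteq D(u)\cap D(v)$ or $D(x)\supseteq D(u)\cup D(v)$. Take $c\in D(x)$ in the first case and $c\in M\setminus D(x)$ in the second. Then $\{a,b,c,u,v,x\}$ induces $F_{11}$ or $F_{12}$, respectively. ◇

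**Claim 3.7.** $G-M$ has no triangle.

*Proof.* A triangle $T$ of $G-M$ has at most two vertices in $L_1$, by Claim 3.6. If it has none, we obtain $F_4$. If it has exactly one, say $u$, we obtain a butterfly when $|D(u)|\ge2$ and $F_5$ when $|D(u)|=1$.

Let $T\cap L_1=\{u,v\}$. By Claim 3.5, there are $a\in D(u)\setminus D(v)$ and $b\in D(v)\setminus D(u)$. Take a third vertex $c\in M$. If $c$ is adjacent to neither $u$ nor $v$, then $T\cup\{a,b,c\}$ induces $F_6$. Otherwise, say $cu\in E$. Then $T\cup\{a,c\}$ induces a gem or a butterfly. ◇

The next two claims use the following choice of vertices.

(†) If $p,q\in L_j$ have nested $D$-sets, choose $c\in D(p)\cap D(q)$. Then choose $c'\in M\setminus(D(p)\cup D(q))$ if $j=1$, and $c'\in D(c)$ if $j\ge2$. The vertex $c'$ is adjacent to $c$ but not to $p$ or $q$. Neither $c$ nor $c'$ has a neighbor beyond $L_j$.

**Claim 3.8.** Put $Z_0=M$. For every $j\ge1$, the layer $L_j$ splits into independent sets $Z_j$ and $Z_{-j}$ such that:

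- (i) $D(v)\subseteq Z_{j-1}$ for $v\in Z_j$, and $D(v)\subseteq Z_{1-j}$ for $v\in Z_{-j}$;
- (ii) nonadjacent vertices of $L_j$ have nested $D$-sets;
- (iii) $Z_j$ is complete to $Z_{-j}$.

*Proof.* Claims 3.5 and 3.6 give the case $j=1$. Let $j\ge2$ and use induction. By Claim 3.7, no vertex of $L_j$ has neighbors in both $Z_{j-1}$ and $Z_{1-j}$. We may therefore define the two parts by (i).

Suppose that an edge $uv$ lies inside one part. By Claim 3.7, $D(u)\cap D(v)=\emptyset$. Any $p\in D(u)$ and $q\in D(v)$ are nonadjacent, and (†) gives an induced $C_5$ on $\{u,v,q,c,p\}$. Thus both parts are independent.

For (ii), let $u,v\in L_j$ be nonadjacent, and suppose $p\in D(u)\setminus D(v)$ and $q\in D(v)\setminus D(u)$.

*Case 1: $pq\notin E$.* Take $c,c'$ from (†). If $j\ge3$, choose $c''\in M\setminus D(c)$ when $j=3$, and $c''\in D(c')$ when $j\ge4$. Then $\{c,c',c'',p,q,u,v\}$ induces $F_{16}$. If $j=2$, take $d\in M\setminus\{c,c'\}$.

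- If $d$ is adjacent to neither $p$ nor $q$, then $\{c,c',d,p,q,u,v\}$ induces $F_{15}$.
- If $d$ is adjacent to both, then $\{c,d,p,q,u,v\}$ induces $F_{10}$.
- If $d$ is adjacent to exactly one, say $q$, then $\{c,d,p,q,v\}$ induces a bull.

*Case 2: $pq\in E$.* There are adjacent vertices $p'\in D(p)\setminus D(q)$ and $q'\in D(q)\setminus D(p)$. This follows from Claim 3.5 if $j=2$, and from (i) and (iii) for the earlier layers otherwise. If $j\ge3$, the same reasoning gives $p''\in D(p')\setminus D(q')$, and $\{p,q,p',q',u,v,p''\}$ induces $F_{17}$. If $j=2$, take $d\in M\setminus\{p',q'\}$. If $d$ is adjacent to both $p$ and $q$, then $\{d,p,q,u,v\}$ induces a bull. Otherwise $\{p',q',d,p,q,u,v\}$ induces $F_{13}$ or $F_{14}$.

This proves (ii). Vertices in different parts have disjoint nonempty $D$-sets, so (iii) follows. ◇

We now have (Z1) and (Z2). Consider the edges between two consecutive parts. By (ii), the neighborhoods on the side farther from $M$ form a chain, and hence so do those on the other side. Thus, within each part, the sets $N^+$ form a chain, as do the sets $N^-$.

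**Claim 3.9.** No $u,v\in Z_i$ satisfy both $N^+(u)\not\subseteq N^+(v)$ and $N^-(u)\not\subseteq N^-(v)$.

*Proof.* Suppose otherwise. If $i=0$, then two adjacent vertices of $L_1$ have the common neighbor $u$ and the common non-neighbor $v$, contrary to Claim 3.5.

By symmetry, let $i\ge1$. Take $z\in N^+(u)\setminus N^+(v)$, $p\in D(u)\setminus D(v)$, and $q\in D(v)\subseteq D(u)$. If $i=1$, then $\{p,q,u,v,z\}$ induces a bull. If $i\ge2$, apply (†) to $p,q$. Then $\{u,p,c,q,z,v,c'\}$ induces $F_{17}$. ◇

By the chain property and Claim 3.9, ordering each part by increasing $|N^+(v)|-|N^-(v)|$ gives (Z3). ∎

*Proof of Theorem 3.1.* Necessity follows from Lemma 3.2. Conversely, let $G$ contain no member of $\mathcal F$. Every non-bipartite component contains a triangle, so the absence of $F_4$ leaves at most one such component. An efficient maximum clique of that component is locally efficient, so Lemmas 3.4 and 3.3 give a representation of it. Lemma 2.3 and Observation 2.4 handle the other components.

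For minimality, it now suffices to check that no member of $\mathcal F$ properly contains another. Proper induced subgraphs of cycles are unions of paths. The following facts can be read from Table 1.

- No $F_i$ contains a hole.
- In $F_4,\dots,F_{18}$, no neighborhood contains $P_4$ or $2K_2$. This excludes the gem and the butterfly.
- In the same graphs, if two vertices outside a triangle each have exactly one neighbor on it, then they are adjacent or share that neighbor. This excludes the bull.
- Each of the six-vertex graphs $F_4,\dots,F_{12}$ has at least two triangles, and $F_{14}$ is the only seven-vertex member with two.

The six-vertex subgraphs of $F_{14}$ that keep both triangles arise by deleting 5, 6, or 7. The first has an isolated vertex, which no member has. The other two have eight edges and a leaf, whereas the six-vertex members with eight edges, $F_6$ and $F_{12}$, have no leaf. ∎

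## 4 Linear-time certifying algorithm

**Theorem 4.1.** *Given a graph with $n$ vertices and $m$ edges, one can compute in $O(n+m)$ time either a double-threshold representation with rational weights of $O(\log n)$ bits, or an induced subgraph belonging to $\mathcal F$.*

The input is an arbitrary graph, so we cannot afford to compute a maximum clique. The next lemma shows that a search around one triangle is enough.

**Lemma 4.2.** *Let $T$ be a triangle, and let $M$ be best among the cliques meeting $T$. Given a better clique $M'$ with $|M\setminus M'|\le1$, one can find a gem, a butterfly, or an octahedron in linear time.*

*Proof.* The clique $M'$ avoids $T$. We can therefore write $T=\{t_0,t_1,t_2\}$ with $M\cap T=\{t_0\}$ and $K:=M\setminus\{t_0\}\subseteq M'$. Take $u\in M'\setminus M$. Since $M$ is maximal, $ut_0\notin E$, and each of $t_1,t_2$ has a non-neighbor in $K$.

If $t_1$ and $t_2$ had the same unique non-neighbor $b\in K$, then $(M\setminus\{b\})\cup\{t_1,t_2\}$ would be a larger clique meeting $T$. So there are distinct $p_1,p_2\in K$ with $t_1p_1,t_2p_2\notin E$.

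The set $T\cup\{p_1,p_2\}$ induces a gem or a butterfly unless $t_1p_2,t_2p_1\in E$. In the latter case, $\{t_0,t_i,p_1,p_2,u\}$ induces a gem unless $t_iu\in E$, for $i=1,2$. If both of these edges are present too, then $T\cup\{p_1,p_2,u\}$ induces an octahedron. ∎

*Proof of Theorem 4.1.* Apply Lemma 2.3 to the bipartite components.

In each other component, run a breadth-first search and take an edge inside the first layer that is not independent. Move its ends toward the root, one layer at a time, until they have a common neighbor in the preceding layer. This gives an induced odd cycle. If it is a hole, return it. If two components yield triangles, return $F_4$. We are left with at most one component, together with a triangle $T$ in it.

For each $t\in T$, the linear-time algorithm of [2] finds an induced $P_4$ in $G[N(t)]$ or a cotree of this graph. A $P_4$ forms a gem with $t$. Otherwise, as in [9], give each vertex $v$ the value $n^2-\deg v$, so that better cliques have larger total value. A bottom-up pass over each of the three cotrees then finds a best clique $M$ meeting $T$.

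Compute the layers around $M$, and perform the following tests in order.

1. Test Claim 3.6. If $L_1$ has an edge $uv$, each other vertex of $L_1$ must be adjacent to exactly one of $u,v$, which determines the two parts. A failure of this condition, an edge inside a part, or a missing edge between the parts exhibits a triangle or $K_2\cup K_1$.
2. For $j=1,2,\dots$, test Claim 3.8. For $j\ge2$, assign each $v\in L_j$ to a part according to one element of $D(v)$. Check (i), independence, and (iii) by scanning and counting neighbors. Check (ii) by sorting each part by $|D(v)|$ and comparing consecutive sets.
3. Sort each part by $|N^+(v)|-|N^-(v)|$, and check (Z3) on consecutive vertices.

Each kind of sorting is done by one global bucket sort, and each adjacency list is scanned $O(1)$ times. If all tests succeed, Lemma 3.3 and Observation 2.4 give the weights, with a shift $s$ of polynomial size.

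Otherwise, the first failure gives $O(1)$ vertices violating one of Claims 3.5–3.9. Follow the proof of that claim. It selects $O(1)$ further vertices, each in linear time, and the induction hypotheses that it uses have already been tested. It ends with a member of $\mathcal F$, an explicit violation of an earlier claim, or a clique $M'$ as in Lemma 4.2. After $O(1)$ such steps, we obtain a member of $\mathcal F$. ∎

## 5 Hardness for three or more thresholds

**Theorem 5.1.** *For every fixed $k\ge3$, recognizing $k$-threshold graphs is NP-complete. Moreover, it is NP-hard to distinguish $\Theta(G)\le k$ from $\Theta(G)\ge k+2$, even for split graphs when $k$ is odd and for bipartite graphs when $k$ is even.*

The proof again has three steps.

1. A problem of placing vertices on a line, level by level, is NP-hard (Lemma 5.2).
2. Three thresholds can simulate this problem (Lemma 5.5).
3. Taking copies creates the gap and increases the number of thresholds (Lemma 5.6).

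A *stack* is a bipartite graph with sides $X_0\cup\dots\cup X_h$ and $Y_0\cup\dots\cup Y_h$ in which every edge joins some $Y_i$ to $X_i$ or to $X_{i+1}$. We require each *level* $X_i\cup Y_i$ to contain an edge. A *placement* is a real function $z$ on the vertices with the following properties.

- (P1) For $x\in X_i$ and $y\in Y_i$, the distance $|z(x)-z(y)|$ is less than 1 if $xy$ is an edge, and greater than 1 otherwise.
- (P2) For $x\in X_{i+1}$ and $y\in Y_i$, we have $z(x)>z(y)$ if $xy$ is an edge, and $z(x)<z(y)$ otherwise.

**Lemma 5.2.** *Deciding whether a stack has a placement is NP-hard.*

*Proof.* We reduce from Monotone 3-SAT, which is NP-complete [4, problem LO2]. Each clause has three literals, with repetition allowed, and they are all positive or all negative. Number the clauses $1,\dots,\mu$.

Each clause will be represented by four parallel wires, whose three gaps stand for its literals. A path tying the outer wires together forces one gap to be narrow. Wires of positive clauses move right from level to level, and those of negative clauses move left. Where the gaps of complementary literals cross, a switch forces one of them to be wide.

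*Wires and conflicts.* For a positive clause $c$, put $\sigma_c=1$ and $b_c=-16c$. For a negative one, put $\sigma_c=-1$ and $b_c=16c+1$. The *wires* of $c$ are the pairs $W=(c,j)$ with $0\le j\le3$. Such a wire has sign $\sigma_W=\sigma_c$, and its *slot at time $i$* is
$$a_W(i)=b_c+4j+\sigma_c i.$$
The $j$th literal of $c$ has *left wire* $(c,j-1)$ and *right wire* $(c,j)$.

A *conflict* consists of a positive and a negative occurrence of one variable. Let $R,R'$ be the left and right wires of the positive occurrence, and $S,S'$ those of the negative one. Put $i=(a_S(0)-a_R(0)-1)/2$ and $s=a_R(i)$. Then $i$ is even, $12\le i\le16\mu+4$, and the slots are as follows.

| | $R$ | $S$ | $R'$ | $S'$ |
|---|---|---|---|---|
| time $i$ | $s$ | $s+1$ | $s+4$ | $s+5$ |
| time $i+1$ | $s+1$ | $s$ | $s+5$ | $s+4$ |

*Vertices.* Let $h=16\mu+5$. Every vertex receives an integer slot.

- For $W=(c,j)$, let $i_W=0$ if $j\in\{0,3\}$, and $i_W=1$ otherwise. For $i_W\le i\le h$, put $y^-_{W,i},y^0_{W,i},y^+_{W,i}$ in $Y_i$, with slot $a_W(i+1)$. For $i_W<i\le h$, put $x^-_{W,i},x^+_{W,i}$ in $X_i$, with slot $a_W(i)$. An omitted superscript means any superscript.
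- For each clause $c$, add $t_{c,1},\dots,t_{c,11}$. The vertex $t_{c,j}$ has slot $b_c+\sigma_c+j$. It lies in $X_0$ for odd $j$ and in $Y_0$ for even $j$.
- For each conflict, add a *switch* consisting of $g\in X_i$ and $g'\in Y_i$. These vertices take the slots $s+2$ and $s+3$, in either order.

*Edges.* A pair in $X_i\times Y_i$ is *tight* if its slots differ by exactly 1. If it is not tight, it is an edge exactly when the slots are equal. A pair $(x,y)\in X_{i+1}\times Y_i$ is *tight* if its slots are equal. If it is not tight, it is an edge exactly when $x$ has the larger slot. The tight pairs that are edges are the following.

- (E1) $x^+_{W,i}y_{W,i}$ if $\sigma_W=1$, and $x^-_{W,i}y_{W,i}$ if $\sigma_W=-1$.
- (E2) $x^-_{W,i+1}y^-_{W,i}$, $\;x^+_{W,i+1}y^-_{W,i}$, and $x^+_{W,i+1}y^0_{W,i}$.
- (E3) Consecutive pairs in the sequence $y_{(c,0),0},\,t_{c,1},\dots,t_{c,11},\,y_{(c,3),0}$.

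This defines a stack with $O(\mu^2)$ vertices.

**Claim 5.3.** The edges do not depend on the orders chosen for the switches, and a switch vertex has no neighbor in its own level. Every tight pair lies within one wire, is listed in (E3), or is consecutive in the sequence
$$y_{R,i},\ g,\ g',\ x_{R',i}\qquad\text{or}\qquad x_{S,i},\ g',\ g,\ y_{S',i}\tag{1}$$
of some switch, according as $g$ has slot $s+2$ or $s+3$.

*Proof.* For wire vertices, pairs in $X_i\times Y_i$ compare slots at consecutive times, and pairs in $X_{i+1}\times Y_i$ compare slots at equal times. Distinct wires of the same sign are at least 4 apart at equal times and at least 3 apart at consecutive times. For wires of opposite signs, the difference is odd at equal times and even at consecutive times. So no tight pair joins different wires.

In $X_0\cup Y_0\cup X_1$, the slots of different clauses differ by at least 4. Hence the tight pairs involving a vertex $t_{c,j}$ are those of (E3).

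Switches occur only in even levels $i\ge12$. At times $i$ and $i+1$, every wire slot is congruent to $i$ or $i+1$ modulo 4. Switch slots in level $i$ are congruent to $i+2$ or $i+3$, and different switches in that level have different values of $s$. The remaining assertions follow from the table of slots. ◇

*From an assignment to a placement.* Choose one true literal in each clause, and let $\delta=1/100$. Put $\varphi_{(c,0)}=0$. Let $\varphi_{(c,j)}-\varphi_{(c,j-1)}$ be $-3\delta$ if the $j$th literal of $c$ is chosen, and $\delta$ otherwise. Thus $\varphi_{(c,3)}=-\delta$. Fix numbers $\delta/12>\varepsilon_1>\dots>\varepsilon_{2h+1}>0$.

Place each vertex at its slot plus an offset. Outside the switches, the offsets are
$$x^\pm_{W,i}:\ \varphi_W\pm\varepsilon_{2i},\qquad y^\pm_{W,i}:\ \varphi_W\pm\varepsilon_{2i+1},\qquad y^0_{W,i}:\ \varphi_W,\qquad t_{c,j}:\ -j\delta/12 .$$
In each conflict, at least one occurrence is not chosen. If the positive one is not chosen, give $g,g'$ the slots $s+2,s+3$ and the offsets $\varphi_R+\delta/3,\ \varphi_R+2\delta/3$. Otherwise, give $g',g$ these slots and the offsets $\varphi_S+\delta/3,\ \varphi_S+2\delta/3$.

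All offsets have absolute value below $1/2$, so the pairs that are not tight satisfy (P1) and (P2). Tight pairs within a wire satisfy them because the numbers $\varepsilon_j$ decrease. Along (E3), the slots increase by 1 and the offsets strictly decrease, so consecutive distances are less than 1. Along (1), the offsets strictly increase, so consecutive distances exceed 1. By Claim 5.3, this is a placement.

*From a placement to an assignment.* Let $z$ be any placement. By (E2) and (P2),
$$z(y^-_{W,i-1})<z(x^-_{W,i})<z(y^0_{W,i-1})<z(x^+_{W,i})<z(y^+_{W,i-1}).\tag{2}$$
If $\sigma_W=1$, then $y_{W,i}$ is within distance 1 of $x^+_{W,i}$ but not of $x^-_{W,i}$, and $x^-_{W,i}$ lies to the left of $x^+_{W,i}$. Together with the symmetric case, this gives
$$z(x^-_{W,i})+\sigma_W<z(y_{W,i})<z(x^+_{W,i})+\sigma_W.\tag{3}$$
Choose $\xi_W(h)$ strictly between $z(x^-_{W,h})$ and $z(x^+_{W,h})$, and put $\xi_W(i)=\xi_W(h)-\sigma_W(h-i)$. Downward induction with (2) and (3) shows that, for $i_W<i\le h$,
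$$z(y^-_{W,i-1})<z(x^-_{W,i})<\xi_W(i)<z(x^+_{W,i})<z(y^+_{W,i-1}).\tag{4}$$

The *width* of a literal with left wire $W$ and right wire $W'$ is $\xi_{W'}(i)-\xi_W(i)$, which does not depend on $i$. By (E3), a path of 12 edges in level 0 joins $y^-_{(c,0),0}$ to $y^+_{(c,3),0}$. By (P1) and (4), the three widths of clause $c$ sum to less than 12. So every clause has a literal of width less than 4.

Consider a conflict in level $i$, and let $W$ be one of its four wires. By the table of slots, the two vertices $x^\pm_{W,i}$ have a common neighbor in $Y_i$, and are therefore less than 2 apart. The same holds for $y^\pm_{W,i}$. Since $g$ and $g'$ have no neighbors in level $i$, (P1) and (4) give
$$|z(g)-\xi_W(i+1)|>1,\qquad |z(g')-\xi_W(i)|>1.\tag{5}$$
Comparing $g$ with $Y_{i-1}$ and $g'$ with $X_{i+1}$, we obtain from (P2) and (4) that
$$\xi_R(i)<z(g)<\xi_{S'}(i),\qquad \xi_S(i+1)<z(g')<\xi_{R'}(i+1).$$
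Since $\xi_W(i+1)=\xi_W(i)+\sigma_W$, (5) sharpens these bounds to
$$\xi_R(i)+2<z(g)<\xi_{S'}(i)-2,\qquad \xi_S(i)+1<z(g')<\xi_{R'}(i)-1 .$$

The pair $gg'$ is not an edge. If $z(g')>z(g)+1$, the positive occurrence has width greater than 4. If $z(g)>z(g')+1$, the negative one does. Hence no two literals of width less than 4 are complementary. Making all of them true satisfies the formula. ∎

Let $H$ be a bipartite graph with specified sides $X$ and $Y$. A *$k$-representation between the sides* consists of weights and $k$ thresholds such that a pair in $X\times Y$ has odd zone exactly when it is an edge. Let $\beta(H)$ be the least $k$ for which one exists. Let $G_k(H)$ be $H$ if $k$ is even, and $H$ with $X$ turned into a clique if $k$ is odd.

**Observation 5.4.** *We have $\beta(H)\le\Theta(G_k(H))$. If $\beta(H)\le k$, then $\Theta(G_k(H))\le k$.*

*Proof.* The first statement follows by restriction. For the second, add a large constant to the weights in $X$ and subtract it from those in $Y$. Pairs inside $X$ then have zone $k$, and pairs inside $Y$ have zone 0. ∎

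**Lemma 5.5.** *From a stack, one can construct in polynomial time a bipartite graph $H$ such that $\beta(H)\le3$ if and only if the stack has a placement.*

*Proof.* The sides of $H$ consist of blocks $P_t$ and $Q_t$, respectively, for $-11\le t\le9h+7$. Put $P_{9i}=X_i$ and $Q_{9i}=Y_i$ for $0\le i\le h$. Every other block is a single new vertex. Let $x\in P_t$ and $y\in Q_s$. If both belong to the stack and $t-s\in\{0,9\}$, they keep their adjacency from the stack. Otherwise they are adjacent exactly when $t=s$ or $t-s\ge10$.

Let $z$ be a placement, with $|z|<B$ everywhere. Give the new vertices of $P_t\cup Q_t$ the value $z=-tB$. Then $z(x)<z(y)$ whenever $x\in P_{s+9}$ and $y\in Q_s$ are not both in the stack. Take $A>2\max|z|+1$ for the extended function, and set
$$w(x)=tA+z(x)\quad(x\in P_t),\qquad w(y)=-sA-z(y)\quad(y\in Q_s).$$
Use the thresholds $-1,1,9A$. The zone is 0 for $t-s<0$, is 2 for $1\le t-s\le8$, and is 3 for $t-s\ge10$. For $t=s$, it is odd exactly when $|z(x)-z(y)|<1$. For $t-s=9$, it is odd exactly when $z(x)>z(y)$. Thus $\beta(H)\le3$.

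Conversely, take a 3-representation between the sides. We may assume that its thresholds are $-1<1<\lambda$ and that no sum equals a threshold. Call an edge *low* if its zone is 1 and *high* if its zone is 3. We use two facts, the first of which is in the spirit of [12].

- (a) The two edges of an induced $2K_2$ are not both high. Indeed, their sums have the same total as the sums of the two non-edges between the sides, and each of the latter is below $\lambda$.
- (b) Every induced $F_{16}$ has a high edge. Otherwise $\beta(F_{16})\le2$, contrary to Observation 5.4 and Lemma 3.2.

For every $t$, fix an edge $p_tq_t$ with $p_t\in P_t$ and $q_t\in Q_t$.

First, every edge $xy$ between $P_t$ and $Q_t$ is low, for $-3\le t\le9h+3$. The vertex $q_{t-8}$ and the edges $p_{t+j}q_{t+j}$ for $j=2,3,4$ induce $F_{16}$. Neither $x$ nor $y$ has a neighbor in this subgraph. It has a high edge by (b), so $xy$ is low by (a).

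Second, every edge $xy$ with $x\in X_{i+1}$ and $y\in Y_i$ is high. Put $t=9i$. The vertex $x$ and the low edges $p_{t-j}q_{t-j}$ for $j=1,2,3$ induce $F_{16}$, so some edge $xq_{t-j}$ is high. The vertex $q_{t-j}$ is adjacent to neither $p_{t+4}$ nor $p_{t+5}$, and therefore
$$w(x)>\max\{w(p_{t+4}),w(p_{t+5})\}.$$
The same argument with $y$ and the low edges $p_{t+9+j}q_{t+9+j}$ gives
$$w(y)>\max\{w(q_{t+4}),w(q_{t+5})\}.$$
The non-edges $p_{t+4}q_{t+5}$ and $p_{t+5}q_{t+4}$ have the same total as the edges $p_{t+4}q_{t+4}$ and $p_{t+5}q_{t+5}$. One of these non-edges thus has a sum above $-1$, and hence above 1. It follows that $w(x)+w(y)>1$, so $xy$ is high.

Now set $z(x)=w(x)-i\lambda$ for $x\in X_i$, and $z(y)=-w(y)-i\lambda$ for $y\in Y_i$. The two statements just proved give (P1) and (P2). ∎

**Lemma 5.6.** *Fix $k\ge1$. From a bipartite graph $H$, one can construct in polynomial time a bipartite graph $H'$ such that $\beta(H')\le k$ if $\beta(H)\le k$, and $\beta(H')\ge k+2$ otherwise.*

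*Proof.* Take copies $1,\dots,k+4$ of $H$. For $i\ne j$, join the $X$-side of copy $i$ completely to the $Y$-side of copy $j$ if $k$ is odd and $i>j$. Add no other edges.

If $\beta(H)\le k$, use the same representation in every copy. For a large $A$, add $iA$ to the $X$-weights of copy $i$ and subtract $iA$ from its $Y$-weights. Pairs between copies then have zone $k$ if $i>j$, and zone 0 if $i<j$. So $\beta(H')\le k$.

Now suppose that $\beta(H)>k$ and that $H'$ has a $(k+1)$-representation between its sides, with no sum equal to a threshold. Each copy $i$ has a pair $x_iy_i$ of zone $k+1$, since otherwise it would not need the last threshold. For $i>j$, the zone of $x_iy_j$ has the parity of $k$ and is therefore at most $k$. Comparison with $x_jy_j$ gives $w(x_i)<w(x_j)$. If $k$ is even, the same argument applies for $i<j$, a contradiction.

Let $k$ be odd. Negating all weights and thresholds turns zone $\ell$ into zone $k+1-\ell$, which has the same parity. So each copy $i$ also has a pair $x'_iy'_i$ of zone 0. For $i>j$, the pair $x'_iy'_j$ is an edge, and hence $w(y'_i)<w(y'_j)$.

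We finish with an alternating sequence, as in [11]. The $k+3$ pairs
$$x_2y'_1,\quad x_2y'_3,\quad x_4y'_3,\quad x_4y'_5,\quad\dots,\quad x_{k+3}y'_{k+4}$$
have strictly decreasing sums and are alternately edges and non-edges. Their zones are therefore distinct. But there are only $k+2$ zones. ∎

*Proof of Theorem 5.1.* For membership in NP, guess the zone of every pair, with the required parity. The conditions on the weights and thresholds then form a system of linear inequalities, whose feasibility can be tested in polynomial time.

Given a stack, let $H_3$ be the graph of Lemma 5.5. For $j=3,\dots,k$, obtain $H_{j+1}$ from $H_j$ by Lemma 5.6 with parameter $j$. By induction, $\beta(H_{j+1})\le j$ if the stack has a placement, and $\beta(H_{j+1})\ge j+2$ otherwise.

By Observation 5.4, the graph $G_k(H_{k+1})$ has threshold number at most $k$ in the first case and at least $k+2$ in the second. It is split for odd $k$ and bipartite for even $k$, and it has polynomial size because $k$ is fixed. Lemma 5.2 completes the proof. ∎

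Taking even values of $k$, and then $k=3$, gives the following.

**Corollary 5.7.** *For every fixed $k\ge2$, recognizing star-$k$-PCGs is NP-complete, even for bipartite graphs. Approximating the threshold number within a factor smaller than $5/3$ is NP-hard, even for split graphs.*

## 6 Conclusion

Double-threshold graphs are characterized by the absence of holes and of 18 small graphs, and both membership and non-membership can be certified in linear time. Unless P = NP, two is the largest number of thresholds for which recognition takes polynomial time.

Our reduction leaves two special cases open. It does not cover bipartite inputs with three thresholds. It also uses a third threshold that grows with the instance, so it does not settle the complexity for a fixed triple such as $-1,0,1$.
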